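# A sharp hyperbolicity threshold and ergodicity for asymmetric lemon billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** An asymmetric lemon is the intersection of the unit disk with a disk of radius $R>1$. Let its corners subtend the angle $2\zeta$ at the centre of the unit disk. Fan and Hasselblatt proved uniform hyperbolicity of a return map, and then the Bernoulli property, for certain $\zeta<\arctan(1/3)$ and $R$ above a threshold exceeding $300\,000$. We prove uniform hyperbolicity for every $\zeta\le\pi/2$ when $R\ge10$. For every $\zeta\le\pi/6$ we prove it under the sharp condition $R>2\cos(\zeta/2)$, which settles a conjecture of Bunimovich, Zhang and Zhang in that range. We also prove the Bernoulli property in these two regimes for $\zeta\le\pi/4$ and $\zeta\le\pi/7$, respectively.

## 1. Results

Normalize the small radius to $r=1$, and let $b$ be the distance between the centres. The boundary of the table consists of two corners and two open arcs $\Gamma_r,\Gamma_R$. The arc $\Gamma_r$ has length $2\pi-2\zeta$, where $0<\zeta\le\pi/2$. Then
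$$R^2=b^2+1+2b\cos\zeta .$$
The centre of the large disk lies outside the table exactly when $b>1$, that is, when $R>2\cos(\zeta/2)$.

Let $F$ be the billiard map on $M=M_r\sqcup M_R$. These two rectangles carry the Euclidean metric in the coordinates (position angle, collision angle).

### Previous results

- Chen, Mohr, Zhang and Zhang [CMZZ] introduced these tables and observed ergodicity numerically.
- Bunimovich, Zhang and Zhang [BZZ] proved that the Lyapunov exponents are nonzero almost everywhere for $\zeta<\pi/6$ and large $R$. Their Conjecture 1 states that this holds whenever $\zeta<\pi/2$ and $b>1$.
- Jin and Zhang [JZ] proved that the exponents are nonzero for $\zeta<\pi/2$ and
$$R\ge\max\Big\{\frac{14.6}{\min\{\zeta,\frac\pi2-\zeta\}\sin\zeta},\ \frac{147}{\sin^2\zeta},\ 1773.7\Big\}.$$
- Fan and Hasselblatt [FH1] proved uniform hyperbolicity of the return map to the section $\hat M$ of next-to-last or sole collisions with $\Gamma_r$. They assume that $\zeta<\arctan(1/3)$ satisfies a "feasibility" condition and that $R>R_{\rm HF}(\zeta)\ge30000/\sin^2\zeta$, where $R_{\rm HF}$ has no closed form. Under the same assumptions they proved that $F$ is Bernoulli [FH2].

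### New results

A *run* is a maximal sequence of consecutive collisions with one open arc. We speak of $r$-runs and $R$-runs. All runs are finite, except for the null set of periodic orbits confined to $\Gamma_r$. Let $M^*$ be the set of interior points of $M_r$ that belong to finite runs.

**Theorem 1.** *Assume one of the following:*

**(A)** $0<\zeta\le\pi/6$ *and* $R>2\cos(\zeta/2)$;

**(B)** $0<\zeta\le\pi/2$ *and* $R\ge10$.

*Then there are an explicit indefinite quadratic form $Q$ on the tangent planes over $M^*$ and constants $c>0$, $\Lambda>1$ with the following property. Let an orbit segment from $x\in M^*$ to $F^jx\in M^*$ contain exactly $k\ge1$ $R$-runs. For $0\ne v\in T_xM$ and $v'=DF^jv$:*

1. *if $Q(v)\ge0$, then $Q(v')>0$ and $\|v'\|\ge c\Lambda^k\|v\|$;*
2. *if $Q(v')\le0$, then $Q(v)<0$ and $\|v\|\ge c\Lambda^k\|v'\|$.*

*Thus the return map to any section containing one point of each finite $r$-run, in particular to $\hat M$, is uniformly hyperbolic with strictly invariant cones $\{Q\ge0\}$. The Lyapunov exponents of $F$ are nonzero almost everywhere.*

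**Theorem 2.** *If (A) holds with $\zeta\le\pi/7$, or (B) holds with $\zeta\le\pi/4$, then $F$ is Bernoulli.*

Since $\arctan(1/3)<\pi/7$, both theorems cover every table in [FH1, FH2], with no exceptional angles. For example, at $\zeta=0.3$ a threshold larger than $340\,000$ is replaced by $1.9775\ldots$. Our cones differ from the constant half-quadrants of [FH1].

The bound on $R$ in (A) is optimal: for $1<R\le2\cos(\zeta/2)$, the period-two orbit along the axis is elliptic or parabolic ([W]; [BZZ, Lemma 1]). Section 7 shows that some restriction on $\zeta$ in (A) is necessary, and that $10$ in (B) cannot be replaced by $2.5$. We do not decide ergodicity for the remaining parameters of Theorem 1.

We use the cone method of Wojtkowski [W], in coordinates on the space of lines. An $r$-run of $n$ collisions acts as a shear of size $2n$, which we divide between the two neighbouring $R$-runs. Cutting runs in the middle appears in [BZZ], and cutting near an end appears in [JZ, FH1]. The new ingredient is a real-valued division that depends on the run. It reduces Theorem 1 to two elementary inequalities, with no comparison to the table $R=\infty$.

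## 2. Coordinates and the transfer matrix

Assume $b>1$, and put the centres at $(0,0)$ and $(0,b)$. Parametrize the arcs by
$$\Gamma_r:\ (\sin\phi,-\cos\phi),\ \ \zeta<\phi<2\pi-\zeta,\qquad \Gamma_R:\ (R\sin\Phi,\,b-R\cos\Phi),\ \ |\Phi|<\omega .$$
Then
$$R=\frac{\sin\zeta}{\sin\omega},\qquad b=\frac{\sin(\zeta-\omega)}{\sin\omega},\qquad R\cos\omega=b+\cos\zeta. \tag{1}$$
Hence $\omega<\zeta/2$. The ratio $\rho=R/b>1$ satisfies
$$\frac{\rho}{\cos\omega}=1+\frac{1+b\cos\zeta}{b^2+b\cos\zeta}\le1+\frac1b<2. \tag{2}$$
Collision angles lie in $(0,\pi)$ and are measured from the counterclockwise tangent. We call them $\theta$ on $\Gamma_r$ and $t$ on $\Gamma_R$. They are constant along runs.

### Transition chords

The segments entering and leaving an $r$-run are its *transition chords*. They are allowed to end at a corner. The entering chord has direction angle $\alpha_-$ and the leaving chord has direction angle $-\alpha_+$, with $\alpha_\pm\in(0,\pi)$. When discussing one of them, we write $\alpha$ for its angle and $\alpha'$ for the angle of the other.

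The entering line meets the unit circle at $\phi=\alpha_-\pm\theta$, and the leaving line meets it at $\phi=-(\alpha_+\pm\theta)$. Each reflection turns the direction by $2\theta$. So for a run of $n$ collisions,
$$|\alpha-\theta|\le\zeta<\alpha+\theta<2\pi-\zeta,\qquad 2n\theta+\alpha+\alpha'\in\{2\pi,4\pi,\dots\}. \tag{3}$$
Time reversal and mirror symmetry each replace $\theta,t,\alpha$ by their supplements. Time reversal also exchanges entering and leaving chords.

Let $p$ and $q$ be the signed distances of the two centres from an oriented line of direction $\psi$. Then $q=p+b\cos\psi$. Since $p=\cos\theta$ and $q=R\cos t$, a transition chord satisfies
$$R\cos t=\cos\theta+b\cos\alpha. \tag{4}$$
Attach to the chord the positive numbers
$$d=\sin\theta,\qquad D=R\sin t,\qquad g=b\sin\alpha .$$
By (4),
$$D^2=R^2-(\cos\theta+b\cos\alpha)^2=g^2+d^2+2b(\cos\zeta-\cos\theta\cos\alpha). \tag{5}$$
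Thus $D^2-(d-g)^2=2b(\cos\zeta-\cos(\theta+\alpha))$, which is positive by (3). Therefore
$$d\le g+D. \tag{6}$$

### The derivative

Dots denote variations along a tangent vector. Put
$$u=\dot\psi,\qquad w=-\dot p=d\,\dot\theta,\qquad W=-\dot q=D\,\dot t .$$
An $r$-run preserves $w$ and changes $u$ from $u_-$ to $u_+=u_-+2n\dot\theta$. At its $j$-th collision, $\dot\phi=u_-+(2j-1)\dot\theta$.

In Section 3 we give the two chords positive *weights* with $a_-+a_+=2n$. For a chord of weight $a$, put
$$e=d/a,\qquad \sigma=g-e .$$
Define
$$X=u_-+w/e_-=u_+-w/e_+,\qquad Q=Xw. \tag{7}$$
Both $X$ and $w$ are preserved along the run, and $X\wedge w$ is the invariant area form.

Now consider an $R$-run of $m$ collisions between two $r$-runs. Index its entering chord by $0$ and its leaving chord by $1$, and put $\ell=2m/D$. Differentiating $q=p+b\cos\psi$ shows that the passage consists of three shears:
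$$W=w-g_0u_+,\qquad u_-'=u_++\ell W,\qquad w'=W-g_1u_-'. \tag{8}$$
Composing with (7), the map $(X,w)\mapsto(X',w')$ has determinant one and matrix
$$T=-\begin{pmatrix} f(g_0,\sigma_1)/e_1 & f(\sigma_0,\sigma_1)/(e_0e_1)\\ f(g_0,g_1) & f(\sigma_0,g_1)/e_0\end{pmatrix},\qquad f(x,y)=x+y-\ell xy. \tag{9}$$
We will show that all four entries have the same sign.

## 3. The weights

By mirror symmetry it suffices to define the weights when $\theta\le\pi/2$. Put $\eta=\pi/2-\theta$. The value $\theta=\pi/2$ occurs only when $n=1$. The weight $a$ of the chord with angle $\alpha$ is:

| | $n=1$ | $n=2$ | $n\ge3$ |
|---|---|---|---|
| (A) | $\dfrac{2\sin\alpha}{\sin\alpha+\sin\alpha'}$ | $2$ | $n+\dfrac{\alpha'-\alpha}{2\theta}$ |
| (B) | $1$ | $A(\alpha/\eta)$ | $n$ |

Here $A$ is the continuous function equal to $3$ on $[0,1.5]$, to $2$ on $[1.6,2.4]$, to $1$ on $[2.5,4]$, and linear in between. If both (A) and (B) hold, fix either row.

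For $n=2$, (3) gives $\alpha+\alpha'=4\eta$, and $A(x)+A(4-x)=4$. Hence $a_-+a_+=2n$ in all cases. The weights respect both symmetries and are continuous for fixed $n$.

### Estimates in case (A)

By (3), $|\alpha-\alpha'|\le2\theta$. So $a\ge\max\{2,n-1\}$ for $n\ge2$. If $\theta\le\zeta$, then $\alpha,\alpha'\le2\zeta$, and (3) gives
$$n\ge4,\qquad a\ge\frac{\pi-\alpha}{\theta}\ge4. \tag{10}$$

For $n=1$, put $\gamma=\pi/2-\alpha$ and $\chi=\gamma+\eta$. The following formulas hold for either sign of $\eta$. By (3), the other chord has $\chi'=-\chi$, and $|\chi|+2|\eta|\le\zeta$. In particular $|\gamma|\le\zeta$, and
$$a=\frac{\cos\gamma}{\cos\chi\cos\eta}=1+\tan\chi\tan\eta>0.84,\qquad e=\frac{\cos^2\eta\cos\chi}{\cos\gamma}<1.2. \tag{11}$$

### Estimates in case (B)

Here $b>9$ and $\sin\omega\le0.1$. Put $E=R^2-b^2=1+2b\cos\zeta\ge1$. We claim that
$$D^2\ge E+0.98g^2-\lambda g,\qquad\text{with }\lambda=\tfrac43\text{ if }a<3,\text{ and with }\lambda=\tfrac56\text{ if }a<2. \tag{12}$$

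In both cases $0\le\eta\le\lambda\alpha/2$. For $n=2$ this follows from the definition of $A$. For $n=1$ it follows from $\alpha=2\pi-2\theta-\alpha'\ge3\eta$.

Write $p=\sin\eta$. If $\alpha<\pi/2$, then
$$2bp\cos\alpha\le\lambda b\alpha\cos\alpha\le\lambda g,\qquad p^2\le(2\alpha/3)^2\le(\pi g/27)^2\le0.02g^2 .$$
If $\alpha\ge\pi/2$, then
$$(p+b\cos\alpha)^2\le\max\{1,b^2-g^2\}\le b^2-0.98g^2 .$$
Either way, (5) gives (12).

Finally, in both (A) and (B),
$$a\ge n/2,\qquad e\le2. \tag{13}$$

## 4. The two inequalities

### A single reflection on $\Gamma_R$

**Lemma 3.** *There is $\varepsilon>0$, depending only on the table, such that $e_0+e_1\le(1-\varepsilon)(g_0+g_1)$ whenever $m=1$.*

*Proof.* If the collision is at $\Phi$, then $\alpha_0=t-\Phi$ and $\alpha_1=t+\Phi$. Hence, by (2),
$$G:=g_0+g_1=\frac{2D\cos\Phi}{\rho},\qquad D\le\frac{\rho}{2\cos\omega}G\le\frac{b+1}{2b}G<G. \tag{14}$$
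Let $n_0,n_1$ be the lengths of the two adjacent $r$-runs.

*Case (A), $n_0,n_1\ge2$.* Consider either chord, normalized so that $\theta\le\pi/2$. If $\theta>\zeta$, then $d\le D$ by (5), so $e\le D/2\le(G+D)/4$. If $\theta\le\zeta$, then (6) and (10) give $e\le(G+D)/4$ again. Thus $e_0+e_1\le\frac{3b+1}{4b}G$.

*Case (A), exactly one $n_i$ equals $1$.* By (11), $e_0+e_1<1.7$. Applying (5) to the chord with $n=1$ gives
$$D^2\ge\cos^2\tfrac\pi6+\cos^2\tfrac\pi{12}+2\big(\cos\tfrac\pi6-\sin\tfrac\pi6\sin\tfrac\pi{12}\big)>3.15 .$$
So $G>1.77$.

*Case (A), $n_0=n_1=1$.* For each chord put $z=\sin\gamma+\sin\eta$. Then $|z|\le2|\sin(\chi/2)|$, so $\cos\chi\le1-z^2/2$. Also
$$\cos^2\eta=\cos^2\gamma+2z\sin\gamma-z^2,\qquad \cos^2\eta>0.8 .$$
Therefore (11) gives
$$e\le\cos\gamma+\frac{2z\sin\gamma-1.4z^2}{\cos\gamma}.$$
Let $s=\pi/2-t$, so that $\gamma_0=s+\Phi$ and $\gamma_1=s-\Phi$. By (4), $z_i=R\sin s-(b-1)\sin\gamma_i$. Thus $z_0=Z-Y$ and $z_1=Z+Y$, where
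$$Z=L\sin s,\qquad L=R-(b-1)\cos\Phi>1+\cos\zeta,\qquad Y=(b-1)\cos s\sin\Phi .$$
Since $Y\sin2\Phi\ge0$ and $\cos\gamma_i\ge\cos\zeta$,
$$\begin{aligned}\cos\gamma_0\cos\gamma_1\sum_i(e_i-\cos\gamma_i)&\le2Z\sin2s-2Y\sin2\Phi-1.4\cos\zeta\,(z_0^2+z_1^2)\\&\le2L\sin^2s\,(2-1.4L\cos\zeta)\le0 .\end{aligned}$$
The last step uses $1.4(1+\cos\frac\pi6)\cos\frac\pi6>2$. Hence $e_0+e_1\le\cos\gamma_0+\cos\gamma_1=G/b$.

*Case (B).* We show that $e_0+e_1\le G/1.1$. If both weights are at least $3$, then (6) and (14) give $e_0+e_1\le(G+2D)/3\le\frac{19}{27}G$. If $\bar g:=G/2>1.1$, the claim follows from $e_i\le1$.

So assume that $\bar g\le1.1$ and that some weight is less than $3$. By (2) and (14),
$$D^2-\bar g^2\le\Big(\frac{\rho^2}{\cos^2\omega}-1\Big)\bar g^2\le\frac{19}{9}\cdot\frac{E}{81}\cdot1.21<0.04E .$$
For a chord as in (12), this gives
$$\bar g^2\ge0.96+0.98g^2-\lambda g\ge0.96-\lambda^2/3.92 .$$
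There are three possibilities.

- If both weights are at least $2$, then $\bar g>0.7$ and $e_0+e_1\le1$.
- If exactly one weight is below $2$, then $\bar g>0.88$ and $e_0+e_1\le1.5$.
- If both are below $2$, use the chord with $g\ge\bar g>0.88$. We get $\bar g^2\ge0.96+0.98\bar g^2-\frac56\bar g$. Then $\frac56\bar g\ge0.96-0.02\cdot1.21$, so $\bar g>1.12$, a contradiction. ∎

### Several reflections on $\Gamma_R$

Call a transition chord *grazing* if it has an endpoint on $\Gamma_R$ and the adjacent segment of the trajectory joins that endpoint to another point of $\overline{\Gamma_R}$. When $m\ge2$, both chords are grazing. Put $g_*=b\sin(\omega/2)$.

**Lemma 4.** *A grazing chord satisfies*
$$D\le1,\qquad g\ge\max\{g_*,D/\rho\},\qquad e\le c_0g,\qquad e\le c_1g_*,$$
*with the following constants $c_0\le c_1<1$.*

- *In case (A): $c_0=\dfrac{2\zeta+\omega/2}{\pi-\omega/2}$ and $c_1=0.45$.*
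- *In case (B) with $\zeta\le\pi/4$: $c_0=c_1=19/36$. Moreover $\rho\le10/9$.*
- *In case (B) with $\zeta>\pi/4$: $c_0=c_1=2.08/3$. Moreover $\rho\le1.08$.*

*Proof.* By symmetry, assume the chord leaves $\Gamma_R$ at $\Phi$ with $t\le\pi/2$. Then $-\omega\le\Phi-2t$, $\ \Phi<\omega<\Phi+2t$, and $\alpha=\Phi+t$. So $t<\omega$, $\ \alpha\ge3t-\omega$ and $\omega-t<\alpha<\omega+t$. Consequently
$$t\le\frac{\alpha+\omega}3,\qquad \max\{t,\omega/2\}<\alpha<2\omega<\frac\pi2. \tag{15}$$
This proves the first two claims.

By (4) and (15), $\cos\theta\ge R\cos\frac{\alpha+\omega}{3}-b\cos\alpha$. The right side increases for $\alpha\in[\omega/2,2\omega]$, because $R<3b$ and $(\alpha+\omega)/3\le\alpha$. By (1), its value at $\alpha=\omega/2$ is $\cos(\zeta-\omega/2)$. Therefore
$$\theta<\zeta-\omega/2,\qquad d<\sin(\zeta-\omega/2)=(1+\rho)g_* . \tag{16}$$

*Case (A).* By (1), $\rho\le\zeta/(\zeta-\omega)$. Hence
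$$(1+\rho)\Big(\zeta-\frac\omega2\Big)\le2\zeta+\frac{\omega^2}{2(\zeta-\omega)}\le2\zeta+\frac\omega2 .$$
Now (10) and (16) give $e\le(2\zeta+\omega/2)g_*/(\pi-\alpha)$. Since $\alpha<2\omega<\zeta\le\pi/6$, this is at most $0.45g_*$. Since $(\pi-\alpha)\sin\alpha$ increases on $[\omega/2,\pi/6]$, it is also at most $c_0g$.

*Case (B).* We first show that $a\ge3$. By (15), $b\sin t\le1.01(1+g)/3$. If $a<3$, then (12) gives
$$0.12(1+g)^2\ge(b\sin t)^2=D^2-\frac{ED^2}{R^2}\ge D^2-\frac E{100}\ge0.99+0.98g^2-\tfrac43g .$$
This implies $0.86g^2-1.58g+0.87\le0$, which is impossible because the discriminant is negative. So $a\ge3$, and in particular $n\ge2$.

By (3), (15) and (16),
$$2\pi\le2n\theta+\alpha+\alpha'<(2n+1)(\zeta-\omega/2)+2\omega+\zeta\le(2n+2)\zeta .$$
If $\zeta\le\pi/4$, it follows that $a=n\ge4$. Also $\rho\le10/9$ by (2).

If $\zeta>\pi/4$, we use that $b$ increases with $\zeta$ at fixed $R$. This gives
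$$\frac1\rho\ge\sqrt{1-\frac1{2R^2}}-\frac1{\sqrt2R}>0.9267,$$
so $\rho\le1.08$. In both cases (16) completes the proof. ∎

**Lemma 5.** *If $m\ge2$, then $\sigma_i\ge(1-c_1)g_*$ and $D/\sigma_0+D/\sigma_1\le3.995$.*

*Proof.* The first claim follows from Lemma 4. For the second, normalize so that $t<\omega$ and $g_0\le g_1$.

Let $\bar\Phi$ be the mean of the $m$ collision positions. Then $\alpha_0=mt-\bar\Phi$, $\ \alpha_1=mt+\bar\Phi$, and $t+|\bar\Phi|<\omega$. Also $mt<\pi/2$ by (15). Hence
$$g_0+g_1=2b\sin(mt)\cos\bar\Phi\ge4b\sin t\cos t\cos\bar\Phi\ge4b\sin t\cos\omega .$$
The numbers $y_i=g_i/(b\sin t)=\rho g_i/D$ therefore satisfy
$$1\le y_0\le y_1,\qquad y_0+y_1\ge4\cos\omega .$$
By Lemma 4, $e_0\le c_0g_0$ and $e_1\le c_1g_0$. So
$$\frac D{\sigma_0}+\frac D{\sigma_1}\le\frac{\rho}{(1-c_0)y_0}+\frac{\rho}{y_1-c_1y_0}.$$
The right side is convex, and it decreases in the directions $(0,1)$ and $(1,1)$. Its maximum on the region is thus attained at one of the vertices $(1,4\cos\omega-1)$ and $(2\cos\omega,2\cos\omega)$. The values there are at most
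$$V_1=\frac\rho{1-c_0}+\frac\rho{4\cos\omega-1-c_1},\qquad V_2=\frac{\rho}{(1-c_1)\cos\omega}.$$

In case (B), $\cos\omega>0.9949$. Substituting the constants of Lemma 4 gives $V_1,V_2<2.9$ when $\zeta\le\pi/4$. When $\zeta>\pi/4$, it gives $V_2<3.6$ and
$$V_1<1.08\,(3.2609+0.4376)<3.995 .$$

In case (A), $\rho<2\cos\omega$ and $\omega<\pi/12$. So $V_2<2/0.55<3.7$, and
$$V_1\le\frac{2\cos\omega\,(\pi-\omega/2)}{2\pi/3-\omega}+\frac{2\cos\omega}{4\cos\omega-1.45}.$$
Both terms increase on $[0,\pi/12]$. For the first, the logarithmic derivative is
$$-\tan\omega-\frac1{2\pi-\omega}+\frac1{2\pi/3-\omega}>-0.268-0.167+0.477>0 .$$
Evaluating at $\omega=\pi/12$ gives $V_1<3.174+0.801<3.995$. ∎

## 5. Proof of Theorem 1

Let $x\in\{g_0,\sigma_0\}$ and $y\in\{g_1,\sigma_1\}$.

Suppose $m=1$. Lemma 3 and (14) give $\varepsilon G\le x+y\le2D/\rho$. Therefore
$$f(x,y)\ge x+y-\frac{(x+y)^2}{2D}\ge\Big(1-\frac1\rho\Big)\varepsilon G .$$
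Neither of the points $\Phi\pm2t$ lies on $\Gamma_R$, so $\sin t\ge\sin(\omega/2)$. Thus $G\ge2g_*\cos\omega$.

Suppose $m\ge2$. Lemma 5, together with $\ell\ge4/D$ and $D\le1$, gives
$$-f(x,y)=xy\Big(\ell-\frac1x-\frac1y\Big)\ge0.005\,(1-c_1)^2g_*^2 .$$

In either case the four values of $f$ in (9) have one sign. Their moduli are at least some $\kappa>0$ that depends only on the table.

Let $Q(v)\ge0$. Then $|u_+|=|X|+|w|/e_+=|X|+a_+|\dot\theta|$. By (13), $|\dot\theta|\le2|u_+|/n$, and so $|\dot\phi|\le5|u_+|$. Hence, at every collision of the run,
$$|w|\le\|v\|\le6|u_+|,\qquad u_+^2\ge2Q. \tag{17}$$
After one $R$-run, (9) and (13) give $|X'|\ge\kappa|u_+|/2$ and
$$|w'|\ge\kappa|u_+|,\qquad Q'\ge\tfrac12\kappa^2u_+^2,\qquad Q'\ge(1+2T_{12}T_{21})Q\ge\Lambda^2Q, \tag{18}$$
where $\Lambda^2=1+\kappa^2/2$. In particular $Q'>0$.

Index the successive $r$-runs by $0,\dots,k$. For $k\ge2$, (17) and (18) give
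$$|u_+^{(k-1)}|\ge\sqrt{2Q^{(k-1)}}\ge\kappa\Lambda^{k-2}|u_+^{(0)}| .$$
For all $k\ge1$ we have $\|v'\|\ge\kappa|u_+^{(k-1)}|$ and $|u_+^{(0)}|\ge\|v\|/6$. This proves statement 1.

Time reversal preserves $X$ and changes the sign of $w$, so statement 2 follows from statement 1.

Almost every orbit meets $\Gamma_R$. By Birkhoff's theorem, $R$-runs then occur with positive frequency along almost every orbit. Hence the exponents are nonzero. ∎

## 6. Proof of Theorem 2

### The local ergodic theorem

Like [FH2], we use the local ergodic theorem of Del Magno and Markarian, which extends that of Liverani and Wojtkowski. Its standing bounds on derivatives hold for planar billiards bounded by finitely many circular arcs [KS, Part V].

Let $\mathcal R_k^+$ consist of $\partial M$ and the points whose trajectory meets a corner within $k$ forward steps. Define $\mathcal R_k^-$ in the same way with backward steps, and put $\mathcal S^\pm=\mathcal R_1^\pm\setminus\partial M$.

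A cone field is a field $\{Q\ge0\}$, where $Q$ is a product of two linear forms whose wedge is the area form. It is *invariant* if forward iterates between points of its domain map cones into cones. Two fields are *jointly invariant* if this holds from the domain of each to the domain of the other.

**Theorem** ([DM, Theorem 4.1]). *Let $x$ be an interior point of $M$ at which $F^l$ is a local diffeomorphism, for some $l\in\mathbb Z$. Let $U$ be a neighbourhood of $F^lx$ disjoint from $\mathcal R_N^-$, where $N>0$. Let $\{Q\ge0\}$ be a continuous invariant cone field on $U\cup F^{-N}U$ with $\inf_{Q(v)>0}Q(DF^Nv)/Q(v)>9$ at each point of $F^{-N}U$. Assume the following.*

- **L1.** *Each $\mathcal R_k^\pm$ is a finite union of compact $C^2$ arcs meeting only at endpoints.*
- **L2.** *Tangents to $\mathcal R_k^-$ in $F^{-N}U$ have $Q\ge0$, and tangents to $\mathcal R_k^+$ in $U$ have $Q\le0$.*
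- **L3.** *For length-almost every $y\in\mathcal S^-$ and every $H>0$, there are $n>0$, a neighbourhood $V$ of $y$ disjoint from $\mathcal R_n^+$, and a continuous invariant cone field $\{\tilde Q\ge0\}$ on $V\cup F^nV$. This field is jointly invariant with the given one, and $\tilde Q(DF^nv)\ge H\|v\|^2$ on its cones over $V$. The time-reversed statement holds for $\mathcal S^+$.*
- **L4.** *There is $\beta$ such that $\|DF^{-k}v\|\le\beta\|v\|$ for almost every $y\in U$, every $v$ tangent to the connected unstable manifold $W^u_y$, and every $k>0$. The time-reversed statement holds for stable manifolds.*

*Then a neighbourhood of $x$ is contained, mod 0, in one Bernoulli component of $F$.*

Here each ergodic component splits into finitely many cyclically permuted *Bernoulli components*, on which the corresponding power of $F$ is Bernoulli. In [DM], L4 is required only for iterates close to $\mathcal S^\pm$.

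### Singularity curves

A *fan* is a one-parameter family of trajectories leaving a corner, parametrized by the initial direction.

**Lemma 6.** *Under the hypotheses of Theorem 2, the tangent vector of a fan has $Q>0$ at every collision with $\Gamma_r$. Only countably many trajectories join a corner to a corner.*

*Proof.* By Theorem 1 it suffices to consider the first $r$-run. If the fan goes directly to $\Gamma_r$, then $u_-=\dot\theta$. So $X=(1+a_-)\dot\theta$ and $Q>0$.

Otherwise the fan first makes $m\ge1$ collisions with $\Gamma_R$. It then enters the $r$-run along a grazing chord, with $u_-=(2m+1)\dot t$. By (7) and (8),
$$w=\big(D-(2m+1)g\big)\dot t,\qquad X=\big(D-(2m+1)\sigma\big)\dot t/e. \tag{19}$$
So it suffices to show that $D<3\sigma$. By Lemma 4, $D/\sigma\le\rho/(1-c_0)$. In case (A) with $\zeta\le\pi/7$, we have $c_0\le1/3$ and $\rho<2$. In case (B) with $\zeta\le\pi/4$, the bound is at most $40/17$. Thus $D<3\sigma$ in both cases.

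For a fixed finite itinerary, the initial directions joining two corners form a semialgebraic set. This set is therefore finite or contains an interval. If the itinerary meets $\Gamma_r$, an interval would give a vector with $Q>0$ and, by time reversal, $Q<0$. If it does not meet $\Gamma_r$, the trajectory divides $\Gamma_R$ into equal arcs and is determined by the itinerary. ∎

**Lemma 7.** *Under the hypotheses of Theorem 2, condition L1 holds.*

*Proof.* By semialgebraicity, $\mathcal R_k^-\setminus\partial M$ is a finite union of curves. Each is traced by a fan with a fixed itinerary of length at most $k$, as the initial direction $s$ ranges over an interval. We show that each curve extends as a regular analytic arc to the endpoints of that interval.

Reflection in a full circle is an analytic diffeomorphism on the lines crossing it transversally. So the claim is clear unless some collision angle tends to $0$ or $\pi$. The first such collision begins a run whose length tends to infinity. All remaining collisions belong to this run, where $F$ is a linear shear, so we need only treat its first collision. If the run begins directly from the corner, the curve is a straight segment.

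Otherwise the entering line depends analytically on $s$ across the endpoint, and the earlier collisions trace regular arcs. We claim that the signed distance from this line to the centre of the relevant circle has nonzero derivative at the endpoint. If there is an earlier $r$-run, the most recent one has $Q>0$ by Lemma 6, and its $|u_+|$ is bounded away from zero by (17). There are three cases.

- The line enters $\Gamma_R$. The chord is grazing, and $|W|=|w-gu_+|\ge\sigma|u_+|\ge(1-c_1)g_*|u_+|$.
- The line enters $\Gamma_r$ after an earlier $r$-run. Then $|w'|\ge\kappa|u_+|$ by (18).
- The line enters $\Gamma_r$ for the first time. Then $|w|\ge D|\dot t|/2$ by (19), since $g>D/2$. Here $D$ is bounded away from zero because there is no earlier tangency.

This proves the claim. So $s$ is an analytic function of the cosine of the collision angle, and the curve is an analytic graph over that angle up to the endpoint.

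The closed arcs are semialgebraic in algebraic coordinates. Any two therefore meet in finitely many points and subarcs, and subdividing gives L1 for $\mathcal R_k^-$. Time reversal gives it for $\mathcal R_k^+$. ∎

### Local ergodicity

Let $\mathcal O\subset M^*$ be the open set of points whose two transition chords avoid the corners. On $\mathcal O$, the cone field $\{Q\ge0\}$ is continuous and invariant.

Let $x$ be an interior point of $M_R$ with at least one half-orbit that avoids the corners. This half-orbit contains infinitely many runs. Choose two of its points $F^{l-N}x,F^lx\in\mathcal O$ separated by $k$ $R$-runs, where $\Lambda^k>3$. Take a neighbourhood $U$ of $F^lx$ so small that $F^{-N}$ is smooth near $\overline U$ and
$$K=\overline U\cup F^{-N}\overline U$$
is a compact subset of $\mathcal O$.

The expansion hypothesis follows from (18). Condition L1 is Lemma 7, and L2 follows from Lemma 6 and time reversal. By symmetry we need check only the stated halves of L3 and L4.

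*Condition L3.* Our cones are discontinuous on $\mathcal S^-$, so we pull them back from a later run. By Lemma 6, all but countably many $y\in\mathcal S^-$ have a forward orbit avoiding the corners. Such an orbit is not periodic and contains infinitely many runs. Let $j>0$ be its first time in $\mathcal O$, and take $n>j$ with $F^ny\in\mathcal O$.

Choose a neighbourhood $V$ of $y$ so small that:

- $F^n$ is smooth on $V$, and $V,FV,\dots,F^nV$ are pairwise disjoint;
- $F^jV$ and $F^nV$ lie in $\mathcal O$;
- $F^iV\cap K=\emptyset$ for $0\le i<j$.

Put $\tilde Q=Q\circ DF^j$ on $V$ and $\tilde Q=Q$ on $F^nV$. This field is continuous. An orbit starting in $V$ needs at least $j$ steps to reach $K\cup F^nV$ or to return to $V$. So invariance and joint invariance both follow from the invariance of $\{Q\ge0\}$ on $\mathcal O$.

If $k\ge1$ $R$-runs occur between times $j$ and $n$, then (17) and (18) give
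$$\tilde Q(DF^nv)\ge\tfrac1{72}\kappa^2\Lambda^{2k-2}\|DF^jv\|^2$$
on the cones over $V$. Since $j$ is fixed and $k\to\infty$ as $n\to\infty$, L3 follows.

*Condition L4.* Let $v\neq0$ be tangent to $W^u_y$ at $z$. By connectedness, $z$ has the same backward itinerary as $y$. The backward iterates of $v$ tend to zero, so by statement 2 of Theorem 1 they have $Q>0$ in every earlier $r$-run. There are three cases.

- If $F^{-k}z$ lies in the run of $z$, then $k$ is bounded, because $K\subset\mathcal O$ is compact. So $DF^{-k}$ is a bounded shear.
- If $F^{-k}z$ lies in an earlier $r$-run, statement 1 of Theorem 1 gives $\|DF^{-k}v\|\le\|v\|/c$.
- If $F^{-k}z$ lies in an $R$-run, use the notation of (8). There $\dot\Phi$ lies between $u_+$ and $u_-'$, and $\dot t=(u_-'-u_+)/2m$. So the norm is at most a constant times the sum of the norms at the two adjacent collisions with $\Gamma_r$, which are covered by the first two cases.

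This proves L4. Hence a neighbourhood of $x$ lies, mod 0, in one Bernoulli component.

### Conclusion

By Lemma 6, this applies to all but countably many interior points of $M_R$. The complement of a countable set in an open rectangle is connected. So $M_R$ lies, mod 0, in a single Bernoulli component $B$.

Almost every orbit meets $M_R$, so $F$ is ergodic. Since $F(M_R)\cap M_R$ has positive measure, $FB=B$. Therefore $B=M$ mod 0, and $F$ is Bernoulli. ∎

## 7. An elliptic orbit with $b>1$

**Proposition 8.** *There is a table with $\zeta<\pi/2$, $b>1$ and $R>2.5$ that has a linearly elliptic orbit of period $11$.*

*Proof.* Take
$$\alpha_0=12^\circ,\quad\theta_0=56^\circ,\quad\alpha_1=30.8^\circ,\quad\theta_1=37.3^\circ,\quad t=10.7^\circ .$$
Define $b$ and $R$ by the two equations $R\cos t=\cos\theta_i+b\cos\alpha_i$. Then
$$b\approx1.98242,\qquad R\approx2.54250,\qquad \zeta\approx67.23^\circ,\qquad \omega\approx21.26^\circ .$$
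We have $6\theta_0+2\alpha_0=8\theta_1+2\alpha_1=360^\circ$ and $\alpha_0+\alpha_1=4t$. By (4), the following four runs form a closed trajectory:

1. $\phi=68^\circ,\ 180^\circ,\ 292^\circ$;
2. $\Phi=-1.3^\circ,\ 20.1^\circ$;
3. $\phi=68.1^\circ,\ 142.7^\circ,\ 217.3^\circ,\ 291.9^\circ$;
4. $\Phi=-20.1^\circ,\ 1.3^\circ$.

All these points lie on the open arcs.

Formula (9) is valid for any weights. Use $a=n$ for both $r$-runs. The matrix of the second $R$-run is then the matrix $T$ of the first with its diagonal entries exchanged. So the trace over one period is
$$2+4T_{12}T_{21}=2+\frac{4f(g_0,g_1)f(\sigma_0,\sigma_1)}{e_0e_1}.$$
Here $\ell\approx8.47353$, $g_0\approx0.41217$, $g_1\approx1.01509$, $e_0\approx0.27635$ and $e_1\approx0.15150$. This gives $f(g_0,g_1)\approx-2.118$ and $0.005<f(\sigma_0,\sigma_1)<0.006$. The trace lies in $(0.7,1)$, so the orbit is elliptic. ∎

Thus Theorem 1 fails on part of the parameter range of the conjecture in [BZZ]. We have not checked nonlinear stability of this orbit, so we do not claim that it disproves that conjecture.
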